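\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\WD}{\operatorname{WD}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Hilbert modular forms at $p$]{A shorter proof of local-global
compatibility at $p$ for Hilbert modular forms}
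\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\rho$ be the $p$-adic Galois representation of a Hilbert newform
that transfers to a Shimura curve. Carayol \cite{C2} matched $\rho$
with the local Langlands correspondence at the places away from $p$.
T.~Saito \cite{Sa2}, extending his work \cite{Sa1} on elliptic modular
forms, did the same at the places above $p$, monodromy operator
included. He also proved the monodromy-weight conjecture for these
representations. We give a shorter proof of Saito's two theorems, in
the same generality.

Like Saito, we use the weight spectral sequences of an abelian scheme
over a semi-stable curve to show that the $p$-adic and $\ell$-adic
representations have the same traces and are both pure. We change the
argument in three places.

The first is its hardest step, the vanishing of a crystalline $H^0$.
In \cite[\S 9]{Sa2} this is proved by studying $F$-isocrystals on the
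ordinary locus, the ramification of Igusa curves at supersingular
points, and deformations of $p$-divisible groups. We need none of
these. The group in question is cut out by an algebraic correspondence
from a single cohomology group of a smooth projective variety. By
Katz--Messing, its dimension can be computed $\ell$-adically, and so
on a Riemann surface. In particular, we never distinguish ordinary
points from supersingular ones.

Second, Saito transports an abelian scheme and its Hecke action from a
unitary Shimura curve to a cover of the quaternionic one, and corrects
it by powers of a CM elliptic curve. We transport the Galois
representation in the opposite direction, where a twist by a Hecke
character does no harm. The only abelian scheme that we use is then a
power of a universal one. Third, we treat each element of positive
degree in the Weil group over a field for which it is a Frobenius.
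This removes the Galois actions on semi-stable models and on log
crystalline cohomology.

Section 1 states the theorems and reduces them to Claim 1. Section 2
reduces Claim 1 to Claim 2, on the cohomology of the unitary curve. We
construct a projector in Section 3 and a semi-stable model in
Section 4. Section 5 proves Claim 2 assuming the vanishing statement,
Proposition 1, which is proved in Section 6.

The closest earlier work is \cite{Sa2}. We owe to it the overall plan,
the $\ell$-adic half of Proposition 1, the use of minimal models to
extend Hecke correspondences, and the positivity argument that ends
Section 5. No result of that paper is assumed. The theorem of
Katz--Messing was applied to modular forms of level prime to $p$ by
Scholl \cite{Sc}, and to Shimura varieties of Iwahori level in
\cite{BLGGT}. Realizing a twist of $\rho$ on a unitary Shimura variety
is a familiar idea; see \cite{BR}. The projector is a variant of
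Lieberman's trick, and the change of base field is a classical device;
see \cite{DD}. Kisin \cite{Ki}, Skinner \cite{Sk} and T.~Liu \cite{LT}
treat the Hilbert modular forms not covered here, relying on Saito's
theorem for the others. The generalizations to $GL_n$ in \cite{TY},
\cite{BLGGT} and \cite{Ca} give another route to the theorems. It also
uses weight spectral sequences, and in addition the computation of the
cohomology of Igusa varieties by the trace formula.

\section{Galois representations of Hilbert modular forms: the theorems}

For each prime number $\lambda$ we identify $\Qb_\lambda$ with $\C$ by
a fixed isomorphism. These choices are arbitrary, so every finite place
of a field of Hecke eigenvalues is covered. We write $\A_f$ for the
finite adeles of $\Q$, and $\hat F=F\otimes\A_f$ for a number field
$F$. Frobenius elements are geometric, and correspond to uniformizers
in class field theory.

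Let $K$ be a finite extension of $\Q_p$ with residue field of order
$q$. The degree on its Weil group $W_K$ takes the value $1$ on a
Frobenius. Let $V$ be a $\lambda$-adic representation of $G_K$,
potentially semi-stable if $\lambda=p$. We write $\WD(V)$ for its
Weil--Deligne representation \cite{Fo}, and $N$ for the monodromy
operator. The functor $\WD$ is exact, and commutes with tensor products
and with finite extensions of $K$.

An algebraic number has weight $j$ if all its conjugates have absolute
value $q^{j/2}$. A Weil--Deligne representation is \emph{pure of weight
$m$} if the eigenvalues of a Frobenius have integral weights and, for
every $i\ge0$, the operator $N^i$ maps the part of weight $m+i$
bijectively onto the part of weight $m-i$. Purity passes to direct
summands, and can be checked over a finite extension of $K$.

Let $F$ be a totally real field of degree $g>1$, with real embeddings
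$\tau_1,\dots,\tau_g$. Fix a multiweight $k=(k_1,\dots,k_g,w)$, where
$w\ge k_i\ge2$ and $k_i\equiv w \bmod 2$. Let
$\pi=\bigotimes_\fr\pi_\fr$ be the representation of $GL_2(\hat F)$
generated by a cuspidal Hilbert newform of multiweight $k$. We
normalize as in \cite{Sa2}. Thus the central character $\omega_\pi$
restricts to $\Nm_{F/\Q}^{2-w}$ on $F^\times$, and
$\check\sigma_h(\pi_\fr)$ is the dual of the local Langlands parameter
in the Hecke normalization. For spherical $\pi_\fr$, the trace of
$\Fr_\fr$ on $\check\sigma_h(\pi_\fr)$ is the eigenvalue of the double
coset $T_\fr$ of $\diag(\varpi_\fr^{-1},1)$, where $\varpi_\fr$ is a
uniformizer. Throughout the paper we assume:
\begin{quote}
If $g$ is even, then $\pi_\fv$ is in the discrete series for some
finite place $\fv$.
\end{quote}

\begin{theorem}[Carayol \cite{C2}]\label{t0}
For every $\lambda$ there is a continuous representation
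$\rho_{\pi,\lambda}\colon G_F\to GL_2(\Qb_\lambda)$ such that
$\WD(\rho_{\pi,\lambda}|_{G_{F_\fr}})^{F\text{-}\mathrm{ss}}\simeq
\check\sigma_h(\pi_\fr)$ for all finite places $\fr\nmid\lambda$.
\end{theorem}

The representation $\rho_{\pi,\lambda}$ is irreducible
\cite[Proposition 3.1]{Ta}. Fix a place $\fp$ of $F$ above $p$.
Saito's theorems are the following.

\begin{theorem}\label{t1}
The representation $\rho_{\pi,p}|_{G_{F_\fp}}$ is potentially
semi-stable, and
\[
\WD(\rho_{\pi,p}|_{G_{F_\fp}})^{F\text{-}\mathrm{ss}}\simeq
\check\sigma_h(\pi_\fp).
\]
\end{theorem}

\begin{theorem}\label{t2}
For every prime $\lambda$, including $p$, the representation
$\WD(\rho_{\pi,\lambda}|_{G_{F_\fp}})$ is pure of weight $w-1$. That
is, either $N=0$ and both Frobenius eigenvalues have weight $w-1$, or
$N\ne0$ and the eigenvalues on its kernel and cokernel have weights
$w-2$ and $w$.
\end{theorem}

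From now on $K=F_\fp$, the prime $\ell\ne p$ is arbitrary, and
$\lambda\in\{\ell,p\}$.

\begin{claim}\label{c1}
\textup{(0)} The representation $\rho_{\pi,p}|_{G_K}$ is potentially
semi-stable.

\textup{(1)} For $\sigma\in W_K$ of positive degree, the trace of
$\sigma$ on $\WD(\rho_{\pi,\lambda}|_{G_K})$ is independent of
$\lambda$.

\textup{(2)} Both representations $\WD(\rho_{\pi,\lambda}|_{G_K})$ are
pure of weight $w-1$.
\end{claim}

Assertion (2) is Theorem \ref{t2}. Let us deduce Theorem \ref{t1}; the
argument is standard (compare \cite[Lemma 1]{Sa1}). On the direct sum
of the two Weil--Deligne representations, a Frobenius is invertible, so
the identity is a linear combination of arbitrarily high powers of it.
Hence (1) holds for all $\sigma\in W_K$, and the two representations of
$W_K$ have the same semi-simplification. By (2), either both monodromy
operators vanish, or the semi-simplification is a sum of characters of
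weights $w$ and $w-2$ and each operator maps the first onto the second.
In either case the $F$-semi-simplifications are isomorphic, and
Theorem \ref{t0} for $\ell$ gives Theorem \ref{t1}.

In proving Claim \ref{c1} we may make two assumptions.
\begin{itemize}
\item[(a)] If $g$ is even, then $\fv\ne\fp$.
\item[(b)] If all the $k_i$ equal $2$, then $w=2$.
\end{itemize}
Indeed, if $\fv=\fp$, take the base change \cite{La} of $\pi$ to a
totally real quadratic extension in which $\fp$ splits. It is cuspidal,
with component $\pi_\fp$ at both places above $\fp$, and its Galois
representations are the restrictions of the $\rho_{\pi,\lambda}$ by the
Chebotarev theorem. This gives (a). For (b), note that twisting $\pi$
by $|\det|^{-j}$ replaces $w$ by $w-2j$ and $\rho_{\pi,\lambda}$ by
$\rho_{\pi,\lambda}(j)$.

\section{Passage to a unitary Shimura curve}

Let $B$ be the quaternion algebra over $F$ ramified at
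$\tau_2,\dots,\tau_g$, at $\fv$ if $g$ is even, and nowhere else. By
(a) it is split at $\fp$. Choose an imaginary quadratic field
$E_0\subset\C$ in which $p$ splits, and which is ramified at some prime
coprime to $\ell p$, to the discriminant of $F$ and to the level of
$\pi$. Put $E=F\otimes E_0$ and $D=B\otimes_FE$. The extension $E/F$ is
ramified at a place where $\rho_{\pi,\lambda}$ is not. Thus restriction
to $G_E$ does not change the image, and $\rho_{\pi,\lambda}|_{G_E}$ is
irreducible. Extend each $\tau_i$ to an $E_0$-linear embedding
$E\to\C$, and regard $E$ as a subfield of $\C$ through $\tau_1$.

Following \cite[\S2]{C1}, consider the algebraic groups over $\Q$
\begin{gather*}
G=B^\times,\qquad T=E^\times,\qquad G''=G\cdot T\subset D^\times,\\
G'=\{bt\in G'' : \mathrm{Nrd}(b)\,t\bar t\in\mathbb G_m\}.
\end{gather*}
The homomorphisms from $\C^\times$ to $G(\mathbb R)$ and $T(\mathbb R)$
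given by
\[
h(x+iy)=\left(\begin{pmatrix}x&y\\-y&x\end{pmatrix},1,\dots,1\right),
\qquad h_T(z)=(1,z,\dots,z)
\]
define Shimura varieties $M$ and $M_T$. Their product $h\cdot h_T$
defines Shimura varieties $M''$ for $G''$ and $M'$ for $G'$. The
variety $M_T$ has dimension $0$, and the others are towers of
projective curves. The canonical model of $M$ is defined over $F$, and
those of the others over $E$. We use the sign conventions of \cite{Mi}.
In these conventions $\Fr_\fr$ acts on the locally constant functions
on $M$ as $\diag(\varpi_\fr^{-1},1)$ does, which matches the definition
of $T_\fr$.

Let $V_i$ be the dual of the standard representation of
$(D\otimes_{E,\tau_i}\C)^\times\simeq GL_2(\C)$. Put
\[
\xi=\bigotimes_{i=1}^g\mathrm{Sym}^{k_i-2}V_i\otimes
(\det V_i)^{\otimes(w-k_i)/2},\qquad n=g(w-2).
\]
The torus $T$ acts on $\xi$ by the character $\psi=\Nm_{E/E_0}^{2-w}$.
On each of the three curves, at small enough level, $\xi$ defines a
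$\lambda$-adic sheaf $\cF_\lambda$. Cohomology is always geometric,
and we pass to the limit over levels when no level is indicated. If we
forget the Galois action, it is Betti cohomology and does not depend on
$\lambda$. Carayol's construction \cite[\S2]{C2} gives an isomorphism
of $G(\A_f)\times G_F$-modules
\begin{equation}\label{carayol}
H^1(M,\cF_\lambda)\simeq\bigoplus_{\pi'}\pi'_B\otimes\rho_{\pi',\lambda}.
\end{equation}
Here $\pi'$ runs over the cuspidal representations of multiweight $k$
that have a Jacquet--Langlands transfer $\pi'_B$ to $G(\A_f)$. The
representation $\pi$ is among them.

An algebraic Hecke character of $E$ of weight $a$ is a smooth character
$\theta$ of $\hat E^\times$ that is algebraic on $E^\times$ and
satisfies $|\theta|^2=\Nm_{E/\Q}^a$ there. It defines a $\lambda$-adic
character $\theta_\lambda$ of $G_E$, potentially semi-stable above
$\lambda$. At every finite place, $\WD(\theta_\lambda)$ is the local
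component of $\theta$, and is pure of weight $a$ (\cite{Se}; see
\cite[\S1]{TY}).

For a level $U=U_pU^p\subset G'(\A_f)$, let $\mathbb T_U$ be the free
associative $\C$-algebra on the Hecke operators $[UxU]$ with
$x\in G'(\A_f^p)$.

\begin{lemma}\label{transfer}
There is an algebraic Hecke character $\theta$ of $E$, of weight
$(g-1)(w-2)$, with the following property. For every small enough $U$,
there are $\Gamma\in\mathbb T_U$ and $m>0$ such that, for both values
of $\lambda$, the operator $\Gamma$ is idempotent on
$H^1(M'_U,\cF_\lambda)$ and
\[
\Gamma H^1(M'_U,\cF_\lambda)\simeq
(\rho_{\pi,\lambda}|_{G_E}\otimes\theta_\lambda)^{\oplus m}.
\]
\end{lemma}

\begin{proof}
We first compute the cohomology of $M''$. The global sections of the
sheaf on $M_T$ defined by $\psi$ have as a basis the smooth characters
$\chi$ of $\hat E^\times$ with $\chi|_{E^\times}=\psi$. The reflex norm
of $h_T$ is $x\mapsto\Nm_{E/E_0}(x)/x$. By the reciprocity law, $G_E$
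therefore acts on the line spanned by $\chi$ through the $\lambda$-adic
character attached to
\[
\theta_\chi(x)=\chi\bigl(x/\Nm_{E/E_0}(x)\bigr).
\]
On $E^\times$ we have $\theta_\chi=\Nm_{E/E_0}^{(g-1)(w-2)}$, so
$\theta_\chi$ has weight $(g-1)(w-2)$.

The kernel of $G\times T\to G''$ is $F^\times$, embedded by
$x\mapsto(x,x^{-1})$. By Hilbert's Theorem 90, this map is surjective
on rational and on adelic points. Hence $M''$ is the quotient of
$M_E\times M_T$ by $\hat F^\times$, which acts through a finite group
at each level. Taking invariants in the K\"unneth formula and using
\eqref{carayol}, we get
\begin{equation}\label{decomp}
H^1(M'',\cF_\lambda)\simeq\bigoplus_\Pi\Pi\otimes R_\Pi,\qquad
R_\Pi=\rho_{\pi',\lambda}|_{G_E}\otimes\theta_{\chi,\lambda}.
\end{equation}
The sum is over the irreducible representations
$\Pi=\pi'_B\boxtimes\chi$ of $G''(\A_f)$, where $\pi'$ and $\chi$ are
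as above and $\chi|_{\hat F^\times}=\omega_{\pi'}$. The subspaces
$v\otimes R_\Pi$, for $v\in\Pi$, are determined by the action of
$G''(\A_f)$, so they do not depend on $\lambda$.

There is a term $\Pi_0=\pi_B\boxtimes\chi$. Indeed, $\psi$ and
$\omega_\pi$ agree on $F^\times$, and so define a character of
$E^\times\hat F^\times$. Let $\Omega$ be a small compact open subgroup
of $\hat E^\times$. If $ta\in\Omega$ with $t\in E^\times$ and
$a\in\hat F^\times$, then $t/\bar t$ is a root of unity congruent to
$1$ modulo $3$, so $t\in F^\times$. Our character is therefore trivial
on $\Omega\cap E^\times\hat F^\times=\Omega\cap\hat F^\times$, and it
extends to a character $\chi$ of $\hat E^\times/\Omega$. Put
$\theta=\theta_\chi$.

Next we restrict to $M'$. Each $M'_U$ is open and closed in $M''_{U''}$
for a suitable $U''\supset U$ \cite[Proposition 1.15]{De}. Hence the
$G'(\A_f)\times G_E$-equivariant map
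\[
\res\colon H^1(M'',\cF_\lambda)\to H^1(M',\cF_\lambda)
\]
is surjective. Since the $G''(\A_f)$-translates of $M'$ cover $M''$,
the kernel of $\res$ contains no non-zero $G''(\A_f)$-submodule. Thus
$\res(v_0\otimes R_{\Pi_0})\ne0$ for some $v_0\in\Pi_0$. Let $U$ be
small enough to fix $v_0$. Taking $U$-invariants is exact, so
$H^1(M'_U,\cF_\lambda)$ is the sum of finitely many subspaces
\begin{equation}\label{span}
\res(v\otimes R_\Pi),\qquad v\in\Pi^U,
\end{equation}
among which we include the one given by $v_0$.

Finally we separate these subspaces. Let $\fs$ be a prime of $E$ of
degree one, lying over $\fr$ in $F$ and over a large prime number $s$.
Let $\varpi\in\hat E^\times$ be a uniformizer at $\fs$, and put
\[
x_\fs=\diag(\Nm_{E/F}(\varpi)^{-1},1)\cdot
\frac{\varpi}{\Nm_{E/E_0}(\varpi)}\in G(\Q_s)\cdot T(\Q_s).
\]
For this element $\mathrm{Nrd}(b)\,t\bar t=\Nm_{E/\Q}(\varpi)^{-1}$, so
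$x_\fs\in G'(\Q_s)$. As $s$ is large, the component $U_s$ is
$G'(\Q_s)\cap O_{B,s}^\times O_{E,s}^\times$, and the finitely many
vectors $v$ are fixed by $O_{B,s}^\times O_{E,s}^\times$. The group
$U_s$ contains $SL_2(O_{F_\fr})$, which permutes transitively the $s+1$
cosets in $T_\fr$. Hence $[Ux_\fs U]$ acts on each $v$ as
$\theta_\chi(\varpi)T_\fr$. In other words, it acts on \eqref{span} by
the scalar $\Tr(\Fr_\fs\mid R_\Pi)$.

Only finitely many systems of scalars occur. So some polynomial
$\Gamma$ in the $[Ux_\fs U]$ acts by $1$ on the subspaces \eqref{span}
that have the same system as $\Pi_0$, and by $0$ on the others. For the
former we have $R_\Pi\simeq R_{\Pi_0}$, because primes of degree one
have density one and $R_{\Pi_0}$ is irreducible. The image of $\Gamma$
is thus a non-zero sum of quotients of $R_{\Pi_0}$. It is isomorphic to
$R_{\Pi_0}^{\oplus m}$, where $2m$ is the rank of $\Gamma$ on Betti
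cohomology.
\end{proof}

Since $p$ splits in $E_0$, we have $E_\fq=K$ for a place $\fq$ of $E$
above $\fp$.

\begin{claim}\label{c2}
For some place $\fq\mid\fp$ and all small enough $U=U_pU^p$, the curve
$C=M'_U\otimes_EE_\fq$ has the following properties.

\textup{(0)} The representation $H^1(C,\cF_p)$ is potentially
semi-stable.

\textup{(1)} For $\sigma\in W_K$ of positive degree and
$\Gamma\in\mathbb T_U$, the trace of $\sigma\Gamma$ on
$\WD(H^1(C,\cF_\lambda))$ is independent of $\lambda$.

\textup{(2)} Both representations $\WD(H^1(C,\cF_\lambda))$ are pure of
weight $n+1$.
\end{claim}

This implies Claim \ref{c1}. For (0) and (2), take a direct summand as
in Lemma \ref{transfer} and twist by $\theta_\lambda^{-1}$. The weight
becomes $n+1-(g-1)(w-2)=w-1$. For (1), use the operator $\Gamma$ of
Lemma \ref{transfer} and divide the trace by $m\,\theta_\fq(\sigma)$.

\section{The universal abelian scheme and a projector}

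We use the following facts on $M'$, from \cite[\S\S2 and 5]{C1}. At
small enough level, $M'$ is a fine moduli space of polarized abelian
schemes with a level structure and an action of an order $\cO$ of
$D^{\mathrm{op}}$. The relative $H^1$ of the universal abelian scheme
$A_1$ is the equivariant sheaf attached to the dual $D^\vee$ of $D$,
where $G'$ acts on $D$ by left multiplication and $\cO$ by right
multiplication. Moreover, since $B$ is split at $\fp$, there are a
place $\fq\mid\fp$ and a compact open subgroup $P\subset G'(\Q_p)$ for
which $M'$ has good reduction. More precisely, for small enough $U^p$:
\begin{itemize}
\item The curve $M'_{PU^p}\otimes_EE_\fq$ has a smooth projective model
$S$ over $O_K$, and $A_1$ extends to a polarized abelian scheme over
$S$ with an action of $\cO$.
\item The Hecke correspondence of each $x\in G'(\A_f^p)$ extends to a
pair of finite \'etale maps $u,v\colon S_x\to S$, together with an
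$\cO$-linear prime-to-$p$ quasi-isogeny $\phi\colon u^*A_1\to v^*A_1$.
\end{itemize}
We take $U^p$ so small that the geometric components of $S_K$ are
quotients of the upper half plane by groups acting freely. They then
have genus at least $2$.

Let $U_p\subset P$. The finite covering $C\to S_K$ classifies level
structures on the $p$-adic Tate module of $A_1$. Hence $\phi$ gives an
isomorphism
\begin{equation}\label{hecke}
u^*C\simeq v^*C
\end{equation}
over $S_{x,K}$, and this curve is the Hecke correspondence of $x$ on
$C$. After multiplication by an integer prime to $p$, we may assume
that $\phi$ is an \'etale isogeny. This changes the Hecke operator only
by a non-zero scalar independent of $\lambda$.

Let $a\colon A\to S$ be the $n$-th fibre power of $A_1$, with $A=S$ if
$n=0$. For an $S$-scheme $Z$, put $A_Z=A\times_SZ$. Every
$\gamma\in1+pM_n(\cO)$ is the identity on $A[p]$, and so is a finite
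\'etale endomorphism of $A$.

\begin{lemma}\label{projector}
There is a $\C$-linear combination $e$ of the operators $\gamma^*$, for
$\gamma\in1+pM_n(\cO)$, with the following property for both values of
$\lambda$. Over $S_K$, it acts on $R^ja_*\Qb_\lambda$ as $0$ if
$j\ne n$, and as an idempotent with image $\cF_\lambda$ if $j=n$.
\end{lemma}

\begin{proof}
For $n=0$, take $e=1$. In general put $H=D^\vee\otimes\C$. The sheaf
$R^ja_*\Qb_\lambda$ is attached to $\bigwedge^j(H^n)$. Let $\mathcal E$
be the algebra spanned by the $\gamma^*$ on $\bigwedge^*(H^n)$. The set
$1+pM_n(\cO)$ is Zariski dense in $M_n(\cO)\otimes\C$, and $\gamma^*$
depends polynomially on $\gamma$. Hence $\mathcal E$ contains
$\bigwedge^*\delta$ for every endomorphism $\delta$ of the
$D^\times$-module $H^n$.

Each $V_i$ is a direct summand of $H$. Choose a projector onto each,
and list these projectors as $\epsilon_1,\dots,\epsilon_n$, repeating
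each one $w-2$ times. Consider
$\bigwedge^*\diag(c_1\epsilon_1,\dots,c_n\epsilon_n)$ as a polynomial
in $c_1,\dots,c_n\in\C$. The coefficient of $c_1\cdots c_n$ belongs to
$\mathcal E$. It vanishes outside degree $n$, and is a projector onto
$\bigotimes_iV_i^{\otimes(w-2)}$. The permutation matrices permute the
factors of each $V_i^{\otimes(w-2)}$, up to the sign character. So we
may compose, within $\mathcal E$, with the Young symmetrizers that cut
out $\mathrm{Sym}^{k_i-2}V_i\otimes(\det V_i)^{\otimes(w-k_i)/2}$ from
$V_i^{\otimes(w-2)}$. This gives $e$.
\end{proof}

The sheaves $R^ja_*\Qb_\ell$ are lisse on $S$. So for $\lambda=\ell$
the lemma holds over all of $S$, and the image of $e$ extends
$\cF_\ell$ to a lisse sheaf on $S$.

When $e$ acts on a finite-dimensional space $V$, we write $V^e$ for its
generalized eigenspace of eigenvalue $1$. This is an exact functor of
$V$. Applied to the Leray spectral sequence of $A_Z\to Z$, it leaves a
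single row, whence
\begin{equation}\label{leray}
H^{n+i}(A_Z,\Qb_\lambda)^e=H^i(Z,\cF_\lambda)\qquad(i\in\mathbb Z).
\end{equation}
This holds for any variety $Z$ mapping to $S$, over a field of
characteristic different from $\lambda$. The operators $u_*\phi^*v^*$
commute with $e$, since $\phi$ is $\cO$-linear. For $Z=C$ they induce
the Hecke operators on the right side of \eqref{leray}.

\section{A semi-stable model adapted to an element of the Weil group}

\begin{lemma}\label{model}
Let $\sigma\in W_K$ have positive degree. There are a finite extension
$K'$ of $K$ for which $\sigma$ is a Frobenius, and a regular projective
model $\cC$ of $C$ over $O_{K'}$, with the following properties.

\textup{(1)} The closed fibre of $\cC$ is reduced. It is the union of
two smooth curves $C_1$ and $C_2$, possibly disconnected or empty,
which cross transversally.

\textup{(2)} The map $C\to S_K$ extends to $\cC\to S$. Each isomorphism
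\eqref{hecke} extends to an isomorphism $u^*\cC\simeq v^*\cC$ that
carries $u^*C_i$ to $v^*C_i$ for $i=1,2$.
\end{lemma}

\begin{proof}
We use the standard theory of models of curves
\cite[Chapters 9 and 10]{LQ}. Let $L/K$ be a finite Galois extension
over which $C$ has semi-stable reduction. Let $K_1$ be the fixed field
of $\sigma$ in the maximal unramified extension $L^{\mathrm{nr}}$. The
closed subgroup of $\mathrm{Gal}(L^{\mathrm{nr}}/K)$ generated by
$\sigma$ maps isomorphically onto $(\deg\sigma)\hat{\mathbb Z}$. Hence
$K_1/K$ is finite, $K_1^{\mathrm{nr}}=L^{\mathrm{nr}}$, and $\sigma$ is
a Frobenius of $K_1$. Minimal regular models commute with unramified
base change, so the minimal regular model $\cC_0$ of $C$ over $O_{K_1}$
is semi-stable.

The rational map from $\cC_0$ to $S$ becomes a morphism after blowing
up closed points. The exceptional curves are rational, and the geometric
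components of the closed fibre of $S$ have genus at least $2$. So these
curves are contracted, and the map was already a morphism. The models
$u^*\cC_0$ and $v^*\cC_0$ are finite \'etale over $\cC_0$. They are
therefore regular, with canonical sheaf of non-negative degree on every
vertical curve. Thus both are minimal, and \eqref{hecke} extends to
them.

Choose a uniformizer $\varpi$ of $K_1$ such that $\sigma$ fixes
$\sqrt\varpi$. This is possible: if a first choice fails, multiply it
by a unit whose square root generates the unramified quadratic
extension. Then $\sigma$ is a Frobenius of $K'=K_1(\sqrt\varpi)$. At a
node, $\cC_0\otimes O_{K'}$ is given \'etale locally by
$t_1t_2=(\sqrt\varpi)^2$. Let $\cC$ be its blow-up at all the nodes. It
is regular, and each node is replaced by a smooth conic of multiplicity
one that meets the two branches transversally. Take for $C_1$ the
strict transform of the old closed fibre, and for $C_2$ the union of
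the conics. This gives (1). The construction commutes with \'etale
maps, which gives (2).
\end{proof}

\section{Traces and purity: proof of the theorems}

We recall two general results. Let $Y$ be a smooth projective
equidimensional scheme over a finite field $\kappa$ of characteristic
$p$. Put
\[
H^j_\ell(Y)=H^j(Y_{\bar\kappa},\Qb_\ell),\qquad
H^j_p(Y)=H^j_{\mathrm{crys}}(Y/W(\kappa))\otimes_{W(\kappa)}\Qb_p .
\]

\medskip\noindent
\textbf{(KM)} (Deligne, Katz--Messing \cite[Theorems 1 and 2]{KM}; see
\cite{GM} for crystalline cycle classes.) \emph{The eigenvalues of
Frobenius on $H^j_\lambda(Y)$ have weight $j$. For each $j$, the trace
on $H^j_\lambda(Y)$ of an algebraic correspondence of degree $0$ is a
rational number independent of $\lambda$.}

\medskip
By linearity, traces of correspondences with complex coefficients are
independent of $\lambda$. So are their characteristic polynomials, as
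one sees by taking powers. Apply this to $e$ on $A_Z$, where $Z$ is
smooth and projective over $\kappa$ and maps to $S$. We obtain
\begin{equation}\label{dim}
\dim H^j_p(A_Z)^e=\dim H^j_\ell(A_Z)^e=\dim H^{j-n}(Z,\cF_\ell).
\end{equation}
Moreover, the projector onto $H^j_\lambda(A_Z)^e$ is a polynomial in
$e$ that does not depend on $\lambda$. Hence a correspondence commuting
with $e$ has the same trace on $H^j_p(A_Z)^e$ as on $H^j_\ell(A_Z)^e$.

Next, let $\cX$ be a projective strictly semi-stable scheme over
$O_{K'}$, whose closed fibre is the union of two smooth divisors $Y_1$
and $Y_2$. Put $Y^{(0)}=Y_1\amalg Y_2$ and $Y^{(1)}=Y_1\cap Y_2$.

\medskip\noindent
\textbf{(W)} (Rapoport--Zink \cite{RZ} for $\ell$; for $p$, Tsuji's
comparison theorem \cite{Ts} and the work of Mokrane \cite{Mo},
completed by Nakkajima \cite{Na}.) \emph{The representations
$H^j(\cX_{K'},\Qb_p)$ are semi-stable. For both values of $\lambda$
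there is a Frobenius-equivariant spectral sequence
$E_1^{i,j}\Rightarrow\WD(H^{i+j}(\cX_{K'},\Qb_\lambda))$, which
degenerates at $E_2$. Its $j$-th row, placed in columns $-1,0,1$, is
\[
H^{j-2}_\lambda(Y^{(1)})(-1)\xrightarrow{\ \beta\ }
H^j_\lambda(Y^{(0)})\xrightarrow{\ \alpha\ }H^j_\lambda(Y^{(1)}).
\]
Up to sign, $\alpha$ is the difference of the two restrictions and
$\beta$ is the difference of the two Gysin maps. The map
$E_2^{-1,j+2}\to E_2^{1,j}$ given by $N$ is induced, up to sign, by the
identity of $H^j_\lambda(Y^{(1)})$. All of this is compatible with
pull-back by finite \'etale maps that respect $Y_1$ and $Y_2$.}

\medskip
It is then compatible with the trace maps of such morphisms too.
Indeed, pull-back to a Galois closure is injective on $E_1$, on $E_2$
and on the abutment, and it turns a trace map into a sum of pull-backs.

We now prove Claim \ref{c2}, assuming the following.

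\begin{proposition}\label{vanishing}
Suppose that $n>0$.

\textup{(1)} We have $H^0(C,\cF_\lambda)=H^2(C,\cF_\lambda)=0$.

\textup{(2)} Let $Z$ be a smooth, projective, geometrically connected
curve over a finite extension of the residue field of $K$, with a
non-constant $O_K$-morphism to $S$. Then
$H^n_\lambda(A_Z)^e=H^{n+2}_\lambda(A_Z)^e=0$ for both values of
$\lambda$.
\end{proposition}

Given $\sigma$ of positive degree, take $K'$ and $\cC$ as in
Lemma \ref{model}. Apply (W) to $\cX=A_{\cC}$ and $Y_i=A_{C_i}$. By
Lemma \ref{model}~(2), each Hecke correspondence extends to a pair of
finite \'etale maps to $\cX$ that respect $Y_1$ and $Y_2$. The
endomorphisms occurring in $e$ are also such maps. Thus $e$ and
$\mathbb T_U$ act on the spectral sequence, and they commute. By
\eqref{leray}, the representation $H^1(C,\cF_p)$ is a direct summand of
$H^{n+1}(A_C,\Qb_p)$, which proves assertion (0). We also obtain a
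spectral sequence
\begin{equation}\label{ss}
(E_1^{i,j})^e\Rightarrow
\WD\bigl(H^{i+j-n}(C,\cF_\lambda)|_{G_{K'}}\bigr).
\end{equation}

We prove (1). On the terms $E_1^{i,j}$, the element $\sigma$ acts as
the Frobenius endomorphism of $Y^{(0)}$ or $Y^{(1)}$, multiplied in
column $-1$ by the order of the residue field of $K'$. So
$\sigma\Gamma$ acts by an algebraic correspondence that commutes with
$e$. By (KM) and \eqref{ss}, the sum
\[
\sum_{i=0}^2(-1)^i\Tr\bigl(\sigma\Gamma\mid\WD(H^i(C,\cF_\lambda))\bigr)
\]
is independent of $\lambda$. If $n>0$, the terms with $i=0,2$ vanish by
Proposition \ref{vanishing}~(1). If $n=0$, both $H^0$ and $H^2(1)$ have
a basis indexed by the geometric components of $C$. In these bases
$\sigma$ and the Hecke operators act by rational matrices independent
of $\lambda$. In either case (1) follows.

We prove (2). After an unramified extension of $K'$, the components of
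$C_1$ and $C_2$ are geometrically connected and the points of
$C_1\cap C_2$ are rational. Consider the maps
\[
\alpha\colon H^n_\lambda(Y^{(0)})^e\to H^n_\lambda(Y^{(1)})^e,\qquad
\beta\colon H^n_\lambda(Y^{(1)})^e\to H^{n+2}_\lambda(Y^{(0)})^e(1).
\]
By \eqref{ss}, the graded pieces of $\WD(H^1(C,\cF_\lambda))$ are
$\operatorname{Coker}\alpha$, a subquotient of
$H^{n+1}_\lambda(Y^{(0)})$, and $(\operatorname{Ker}\beta)(-1)$. Their
weights are $n$, $n+1$ and $n+2$. In view of the description of $N$, it
remains to show that
\begin{equation}\label{sum}
H^n_\lambda(Y^{(1)})^e=
\operatorname{Im}\alpha\oplus\operatorname{Ker}\beta .
\end{equation}

Suppose that $n>0$. For a rational point $y$ of the closed fibre of
$S\otimes O_{K'}$, let $I_y$ be the set of components of
$C_1\amalg C_2$ contracted to $y$. Let $J_y$ be the set of points of
$C_1\cap C_2$ above $y$, and put $\Phi_y=H^n_\lambda(A_y)^e$. Then
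\[
H^n_\lambda(Y^{(1)})^e=\bigoplus_y\Q^{J_y}\otimes\Phi_y .
\]
By Proposition \ref{vanishing}~(2), only the contracted components
contribute to the source of $\alpha$ and the target of $\beta$. For
$Z\in I_y$ we have $A_Z=Z\times A_y$, with $e$ acting on the second
factor. By \eqref{dim}, $H^j_\lambda(A_y)^e=0$ for $j\ne n$. The
K\"unneth formula therefore identifies both $H^n_\lambda(A_Z)^e$ and
$H^{n+2}_\lambda(A_Z)^e(1)$ with $\Phi_y$. Under these identifications,
restriction to the fibre over a rational point of $Z$ is the identity,
and so is the Gysin map from that fibre.

Let $\partial_y\colon\Q^{I_y}\to\Q^{J_y}$ be the incidence matrix,
whose $(z,Z)$-entry is $(-1)^i$ if $z\in Z\subset C_i$ and is $0$ if
$z\notin Z$. We have shown that, up to sign,
\[
\alpha=\bigoplus_y\partial_y\otimes1,\qquad
\beta=\bigoplus_y{}^t\partial_y\otimes1 .
\]
The standard inner product on $\Q^{J_y}$ is positive definite, so
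$\Q^{J_y}=\operatorname{Im}\partial_y\oplus
\operatorname{Ker}{}^t\partial_y$. This gives \eqref{sum}.

If $n=0$, then $\cX=\cC$. Up to sign, $\alpha$ and $\beta$ are the
incidence matrix of the whole closed fibre and its transpose, and
\eqref{sum} follows in the same way.

\section{Vanishing on the non-contracted components}

\begin{proof}[Proof of Proposition \ref{vanishing}]
Since $n>0$, assumption (b) shows that some $k_i$ exceeds $2$. Let
$B^1\subset G'$ be the group of elements of $B$ of reduced norm $1$.
The restriction of $\xi$ to $B^1_\C\simeq SL_2^g$ is then irreducible
and non-trivial.

Over $\C$, a component of $M'_{PU^p}$ has as fundamental group an
arithmetic subgroup $\Delta$ of $G'(\Q)$, and the monodromy of
$\cF_\lambda$ is $\xi|_\Delta$. A subgroup of finite index in $\Delta$
contains an arithmetic subgroup of $B^1$. The latter is Zariski dense
in $B^1$ by Borel's density theorem \cite{Bo}, because $B^1$ is almost
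simple over $\Q$ and $B^1(\mathbb R)$ is not compact. Hence, on each
component of $S_{\bar K}$, every open subgroup of the \'etale
fundamental group has zero invariants and zero coinvariants on the
stalk of $\cF_\lambda$. This proves (1).

As $S$ is smooth and proper, specialization matches the components of
its geometric generic and closed fibres, and is surjective on their
fundamental groups \cite[X, \S2]{SGA1}. Since $\cF_\ell$ is lisse on
$S$, the same vanishing of invariants and coinvariants holds for
$\cF_\ell$ on the geometric closed fibre. The curve $Z$ dominates a
component of that fibre, so its geometric fundamental group has open
image. Therefore $H^0(Z,\cF_\ell)=H^2(Z,\cF_\ell)=0$. Now \eqref{dim},
with $j=n$ and $j=n+2$, gives (2) for both $\ell$ and $p$.
\end{proof}

This establishes Claim \ref{c2}, and with it Claim \ref{c1} and
Theorems \ref{t1} and \ref{t2}.

\end{document}
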